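\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cR}{\mathcal R}
\newcommand{\tV}{\mathsf V}\newcommand{\tH}{\mathsf H}\newcommand{\tD}{\mathsf D}
\newcommand{\tR}{\mathsf R}\newcommand{\tL}{\mathsf L}\newcommand{\tO}{\mathsf O}
\newcommand{\hf}{\tfrac12}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}

\title{Recognition and parallel walls in mediangle graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mediangle graphs unify median graphs and Cayley graphs of Coxeter systems. Median graphs have a local-to-global characterization, and Genevois asked whether mediangle graphs can also be recognized easily. We answer this in the negative: no algorithm decides whether the universal cover of a finite nonpositively curved complex of squares and hexagons has a mediangle $1$-skeleton. The construction also gives a locally finite mediangle Cayley graph for which the Parallel Wall Theorem fails and the language of geodesics is not regular. The main step is to run a computation between two hyperplanes, which meet a second time if the computation halts.
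\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Avant-propos}
Mediangle graphs were defined by Genevois \cite{Gen} in order to treat median graphs, quasi-median graphs, and Coxeter graphs with one theory of hyperplanes. The definition is global. Its main axiom says that two edges leading from a vertex towards an arbitrarily distant basepoint span a convex cycle.

For median graphs, the corresponding axiom reduces to simple connectivity and a condition on small balls \cite{Ch}, and the same is true for weakly modular graphs \cite{CCHO}. This is how one usually proves that a group acts on such a graph: one builds a finite complex, inspects it, and passes to the universal cover. In the list of open problems of \cite{Gen}, under the heading of local-to-global characterizations, Genevois asks: \emph{``Is there an easy way to recognise mediangle graphs?''}

A related issue is how much of the finiteness theory of Coxeter groups extends to mediangle graphs. The \emph{Parallel Wall Theorem} of Brink and Howlett \cite{BH} states that, in a finitely generated Coxeter group, a vertex far enough from a hyperplane is separated from it by another hyperplane. It underlies the regularity of the language of reduced words, the local finiteness of the dual cube complex \cite{NR}, the existence of finite Garside shadows \cite{DDH}, and biautomaticity \cite{OP,DS}. Using mediangle geometry, Howarth \cite{How} extended this theorem, together with the falsification by fellow traveller property, to Dyer groups.

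Dos Santos, Hohlweg, and Trufanov \cite{DHT} raised questions about automatic structures for the wider class of \emph{even meet involution systems}. These are the groups $W$ with a finite generating set $S$ of involutions such that the Cayley graph is bipartite and the weak order is a meet semilattice.

\subsection{Main results}
Our first result answers the question of Genevois in a strong sense.

\begin{theorem}{\sf (Mediangle graphs cannot be recognized)}\label{t:undecidable}
From a Turing machine one can compute a finite, nonpositively curved, piecewise Euclidean $2$-complex, whose cells are squares and hexagons, such that the $1$-skeleton of its universal cover is mediangle if and only if the machine does not halt on the empty input.
\end{theorem}

Thus the complexes with a mediangle universal cover are not even recursively enumerable. In particular, they are not characterized by any effectively checkable local condition, even one whose radius may depend on the complex. Since the universal covers are CAT(0), the undecidability does not come from the word problem.

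The machines that do not halt provide our second result.

\begin{theorem}{\sf (The Parallel Wall Theorem fails)}\label{t:walls}
There is an even meet involution system $(W,S)$ whose Cayley graph $G$ is mediangle and has the following properties:
\begin{itemize}
\item[(i)] there are hyperplanes arbitrarily far from the identity and not separated from it by any other hyperplane, so the dual cube complex of $G$ is not locally finite;
\item[(ii)] $(W,S)$ has infinitely many cone types, its language of reduced words is not regular, and it does not have the falsification by fellow traveller property;
\item[(iii)] $(W,S)$ has no finite Garside shadow.
\end{itemize}
\end{theorem}

Both theorems require a way of proving that a Cayley graph is mediangle. We call a presentation by involutions \emph{deterministic} if any two consecutive letters of a relator determine this relator; compare with the $2$-recognizable presentations of \cite{DHT}. Each triangle in the link of such a presentation gives three \emph{seeds}. Each seed starts a rewriting process, which may or may not \emph{close}. Precise definitions are given in Subsection~\ref{s:seeds}.

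\begin{theorem}{\sf (A criterion)}\label{t:criterion}
If no seed of a deterministic presentation closes, then its Cayley graph is a bipartite mediangle graph, whose convex cycles are exactly the cycles labelled by relators.
\end{theorem}

\subsection{A few words about the proofs}
The rewriting process is Dehornoy's subword reversing, and the hypothesis of Theorem~\ref{t:criterion} is a degenerate case of his cube condition \cite{Deh}. We prove the theorem by building the Cayley graph level by level, in the manner of \cite{CCHO}.

For Theorem~\ref{t:undecidable}, we design a presentation in which, up to symmetry, all seeds but one get stuck within two steps. The remaining seed fills a slowly widening strip between two hyperplanes with a square grid, and the labels of this grid carry a computation. If the computation halts, then the strip narrows again and the two hyperplanes meet, in a way that is impossible in a mediangle graph.

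The difficulty is determinism. The strip is bordered by hexagons, so two consecutive labels, taken from a finite set, must reveal whether they lie on the border of an arbitrarily wide grid. This calls for a $4$-way deterministic set of Wang tiles that marks a diagonal. Such a set was constructed by Lukkarila \cite{Luk} from the aperiodic tiles of Kari and Papasoglu \cite{KP}; see also \cite{LO}. We need more control over the tiles, so we give a short arithmetic construction.

\section{Preliminaries}

\subsection{Graphs}
The \emph{interval} $[u,v]$ in a connected graph is the set of vertices on geodesics from $u$ to $v$. A subgraph $C$ is \emph{convex} if it contains all geodesics between its vertices. It is \emph{gated} if each vertex $u$ has a \emph{gate} in $C$, that is, a vertex of $C$ belonging to $[u,v]$ for all $v\in C$.

Let a group $W$ be generated by a finite set $S$ of involutions. Its \emph{Cayley graph} has an edge labelled $s$ between $w$ and $ws$. A word is \emph{reduced} if it labels a geodesic. The \emph{weak order} is defined by $v\le w$ if $v\in[1,w]$; in this case $v^{-1}w$ is a \emph{suffix} of $w$. The \emph{cone type} of $w$ is the set of words that extend a reduced word for $w$ to a reduced word. A \emph{Garside shadow} is a subset of $W$ that contains $S\cup\{1\}$ and is closed under suffixes and under joins of bounded subsets.

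\subsection{Mediangle graphs}
Two of the four axioms of \cite{Gen} are vacuous for bipartite graphs, which is the only case we need.

\begin{definition}[Bipartite mediangle graphs \cite{Gen}]
A connected bipartite graph is \emph{mediangle} if it satisfies:
\begin{description}
\item[(Cycle Condition)] If $x\neq y$ are neighbors of $z$ in $[u,z]$, then the edges $zx,zy$ lie in a convex cycle whose vertex opposite to $z$ belongs to $[u,x]\cap[u,y]$.
\item[(Intersection Condition)] Distinct convex cycles have at most one common edge.
\end{description}
\end{definition}

A \emph{hyperplane} is a class of the equivalence relation on edges generated by being opposite in a convex cycle. It \emph{crosses} a subgraph if it contains one of its edges.

\begin{theorem}[{\cite[Theorems 1.5, 3.5, and 3.9]{Gen}}]\label{t:gen}
In a bipartite mediangle graph, convex cycles are gated, removing a hyperplane leaves two convex components (its \emph{halfspaces}), and a path is a geodesic if and only if it contains at most one edge of each hyperplane.
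\end{theorem}

In particular, a hyperplane crossing a gated subgraph does not separate any vertex from its gate. Two hyperplanes are \emph{transverse} if their four \emph{quadrants}, the pairwise intersections of their halfspaces, are nonempty. Distinct hyperplanes crossing the same convex cycle are transverse.

\begin{theorem}[{Chepoi, Genevois, and Knauer \cite[Lemma 3]{CGK}}]\label{t:cgk}
For each vertex $u$ of a bipartite mediangle graph, the order given by $x\preceq y$ if $x\in[u,y]$ is a meet semilattice.
\end{theorem}

\begin{lemma}\label{l:pencil}
In a bipartite mediangle graph, if two of the three hyperplanes crossing a convex hexagon $C$ also cross a convex cycle $C'$, then so does the third.
\end{lemma}
\begin{proof}
Two quadrants of the first two hyperplanes contain only one vertex of $C$ each, and these two vertices $z,z'$ are opposite in $C$. The cycle $C'$ has a vertex in each of these quadrants, and their gates in $C$ must be $z$ and $z'$. The third hyperplane separates $z$ from $z'$, hence it separates these two vertices of $C'$.
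\end{proof}

\section{Deterministic presentations}

\subsection{Reversing and seeds}\label{s:seeds}
Let $S$ be a finite alphabet. A \emph{relator} is a cyclic word of even length at least $4$ with pairwise distinct letters, considered up to reversal. Its \emph{corners} are the unordered pairs of consecutive letters. A set $\cR$ of relators, or the presentation
\[
W=\langle\, S\mid s^2\ (s\in S),\ \cR\,\rangle,
\]
is \emph{deterministic} if no corner belongs to two relators. The \emph{link} is the graph on $S$ whose edges are the corners.

Let $\{s,t\}$ be a corner of a relator of length $2m$. We denote by $s\bs t$ the word formed by the $m-1$ letters that follow $s$ when one moves away from $t$. Thus the relator says that $s\,(s\bs t)=t\,(t\bs s)$. We let $s\bs s$ be empty. We denote by $\nu(t,s)$ the first letter of $s\bs t$, that is, the neighbor of $s$ other than $t$ in this relator. By determinism,
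\begin{equation}\label{e:inj}
t\ne t'\quad\Longrightarrow\quad \nu(t,s)\ne\nu(t',s).
\end{equation}

Now consider words in the letters $s$ and $\bar s$, for $s\in S$. The word $\ol w$ is obtained by reading $w$ backwards and exchanging barred and unbarred letters. A \emph{reversing step} replaces a factor
\[
\bar s\,t\quad\text{by}\quad (s\bs t)\,\ol{(t\bs s)},
\]
where $s=t$ or $\{s,t\}$ is a corner. Any other factor $\bar s\,t$ is \emph{dead}. A word \emph{closes} if finitely many steps turn it into a word with no factor of the form $\bar s\,t$.

A dead factor can never be removed. Moreover, two different steps applicable to a word involve disjoint factors, so they commute. Therefore a word does not close if some sequence of steps produces a dead factor or is infinite. Also, $w$ closes if and only if $\ol w$ does.

\begin{definition}[Seeds]
A \emph{seed} $(b;s,t)$ is a triangle $\{b,s,t\}$ of the link with a distinguished vertex $b$. Its word is $\ol p\,q$, where $bp$ is the half of the relator of $\{b,s\}$ that starts with $bs$, and $bq$ is the half of the relator of $\{b,t\}$ that starts with $bt$. The seed \emph{closes} if its word does.
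\end{definition}

\subsection{Proof of Theorem~\ref{t:criterion}}
We construct edge-labelled graphs $G_0\subset G_1\subset\cdots$, starting from a single vertex of height $0$. In $G_n$, each edge joins vertices of consecutive heights, each vertex has at most one edge with a given label, and each vertex of height less than $n$ has edges with all labels. A \emph{descent} of a vertex is the label of an edge leading to a lower vertex. We maintain the following property:
\begin{itemize}
\item[(D)] Each vertex has at most two descents. If it has two, $s$ and $t$, then $\{s,t\}$ is a corner, and the paths labelled $s\,(s\bs t)$ and $t\,(t\bs s)$ from this vertex are descending and have the same end.
\end{itemize}

Suppose that $G_n$ is given. If $p$ and $q$ label descending paths from the same vertex, then $\ol p\,q$ closes. Indeed, this word describes a path whose barred letters ascend and whose unbarred letters descend. By (D), a reversing step applies at each peak of such a path and produces another such path. Each step decreases the multiset of heights, so the process terminates.

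Consider the pairs $(x,s)$ such that $x$ has height $n$ and $s$ is not a descent of $x$. Call $(x,s)$ and $(y,t)$ \emph{partners} if $\{s,t\}$ is a corner and there are descending paths labelled $s\bs t$ from $x$ and $t\bs s$ from $y$ with the same end.

We assert that a pair $(x,b)$ has at most one partner. Suppose that $(y,a)$ and $(y',c)$ are two different ones. Since paths are determined by their starting points and labels, we have $a\neq c$. By \eqref{e:inj}, the words $p=b\bs a$ and $q=b\bs c$ begin with different letters $s$ and $t$. These are descents of $x$, so they form a corner. Then $(b;s,t)$ is a seed whose word $\ol p\,q$ closes, a contradiction.

To obtain $G_{n+1}$, attach to $x$ a new edge labelled $s$ for every pair $(x,s)$, and identify the upper ends of the edges of partners. Property (D) is preserved. Let $G=\bigcup_n G_n$.

\begin{claim}\label{c:close}
Every path of $G$ labelled by a relator of length $2m$ is closed. From its lowest vertex it ascends for $m$ steps in both directions.
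\end{claim}

Extend the path to a bi-infinite path with periodic label, and let $w$ be a vertex of minimal height on it. Suppose that in one direction the path ascends from $w$ for only $k<m$ steps, to a vertex $z$. The two edges of the path at $z$ are then descents forming a corner of our relator. By (D), the path descends for $m$ steps from $z$ towards $w$, contrary to the choice of $w$. Hence it ascends for $m$ steps in both directions. The last edges of these two ascents come from partners, so they have the same upper end. This proves the claim.

By Claim~\ref{c:close}, $W$ acts on the vertices of $G$ by following labels. Conversely, by induction on the height, all ascending paths from the base vertex to a given vertex represent the same element of $W$. These two facts give mutually inverse maps between $G$ and the Cayley graph. The vertices of height $1$ are distinct, so this graph is simple, and the height is the word length. By homogeneity, (D) and Claim~\ref{c:close} hold for the distance from any basepoint.

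Let $C$ be a cycle labelled by a relator of length $2m$, and choose the basepoint on $C$. Both descents of the opposite vertex are edges of $C$. Suppose that another vertex $z$ of $C$ has two descents, and choose it of minimal height $k<m$. By minimality, one of the two paths given by (D) at $z$ runs along $C$. So the relator given by (D) shares a corner with the relator of $C$ and has length at most $2k$, contradicting determinism. Thus all descending paths from vertices of $C$ stay in $C$. As the basepoint on $C$ was arbitrary, $C$ is convex.

The Cycle Condition now follows from (D). Applying (D) to two opposite vertices of an arbitrary convex cycle shows that this cycle contains, and hence equals, a cycle labelled by a relator. Finally, the intersection of two convex cycles is connected. If it contains two edges, then it contains two consecutive ones, and the cycles coincide by determinism. \qed

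\section{The complex of a machine}

In this section we associate a deterministic presentation with a machine. We then study its seeds and its curvature.

\subsection{Marking a diagonal}
Write each positive integer as $i=\lambda(i)\omega(i)$, where $\lambda(i)$ is a power of $2$ and $\omega(i)$ is odd. Define the open interval
\[
I(i)=\begin{cases}(i-3\lambda(i),\ i+5\lambda(i))&\text{if }\omega(i)\equiv1\pmod 4,\\ (i-5\lambda(i),\ i+3\lambda(i))&\text{if }\omega(i)\equiv3\pmod 4.\end{cases}
\]
Its endpoints are odd multiples of $2\lambda(i)$. For $t\in\{\frac12,\frac32,\dots\}$, let $e(i,t)$ be $1$ if $t\in I(i)$ and $0$ otherwise. For $r\in\{1,2,4\}$, let $N_r(i,t)$ be the multiple of $r\lambda(i)$ nearest to $t$, with the convention that $N_r(i,t)=0$ if $r\lambda(i)=1$. Set
\begin{align*}
\theta(i,t)&=\big(i\bmod 12,\ \ \omega(i)\bmod 16,\ \ (N_r(i,t)\bmod 3)_{r=1,2,4},\ \ e(i,t)\big),\\
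\Theta(i,t)&=\big(\theta(i,t),\ \theta(2i-1,t),\ \theta(2i,t),\ \theta(i,2t-\hf)\big).
\end{align*}
Both functions take finitely many values. One should think of $\Theta(i,t)$ as the label at position $t$ on the $i$th line of a grid.

\begin{lemma}\label{l:tiles}
Fix $\sigma,\tau\in\{\pm\hf\}$. For $i,j\geq 1$, the pair $\big(\Theta(i,j+\sigma),\Theta(j,i+\tau)\big)$ determines the four values $\Theta(i,j\pm\hf)$ and $\Theta(j,i\pm\hf)$. It also determines whether $i=j$, whether $j=i+1$, and whether $i=\lceil j/2\rceil$.
\end{lemma}
\begin{proof}
Put $t=j+\sigma$ and $t'=i+\tau$. We first prove the statement for $\theta$, omitting the last test.

Let $r\in\{1,2,4\}$ and $r'=4/r$. If $2\lambda(j)=r\lambda(i)$, then
\[
N_r(i,j\pm\hf)=j\pm\lambda(j)\qquad\text{and}\qquad N_{r'}(j,i\pm\hf)=i\pm\lambda(i).
\]
Otherwise $N_r(i,\cdot)$ does not change at $j$, and $N_{r'}(j,\cdot)$ does not change at $i$. We can tell which case occurs. If $r\lambda(i)=1$ or $r'\lambda(j)=1$, which is visible from the parities of $i$ and $j$, then it is the second case. If not, then in the second case either $r\lambda(i)$ divides $j$ and $N_r(i,t)=j$, or $r'\lambda(j)$ divides $i$ and $N_{r'}(j,t')=i$. In the first case both equalities fail modulo $3$.

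In the first case the two values of $N_r$ add up to $2j$, and those of $N_{r'}$ add up to $2i$. So all the residues modulo $3$ are determined in both cases. We also learn whether $\lambda(j)/\lambda(i)$ is $\hf$, $1$, $2$, or none of these.

The bit $e(i,\cdot)$ changes at $j$ exactly when $j$ is an endpoint of $I(i)$. This requires $\lambda(j)=2\lambda(i)$, so assume this equality. Then $i$ is not an endpoint of $I(j)$, and $e(j,t')$ tells whether $i\in I(j)$. If $i\notin I(j)$, then $|i-j|\ge 6\lambda(i)$ and the bit does not change. If $i\in I(j)$, then the integer
\[
(i-j)/\lambda(i)=\omega(i)-2\omega(j)
\]
is known modulo $16$ and lies in a known open interval of length $16$. Hence it is known, and so is whether the bit changes. The bit $e(j,\cdot)$ is treated symmetrically.

We have $i=j$ if and only if $\lambda(i)=\lambda(j)$, $e(i,t)=1$, and $\omega(i)\equiv\omega(j)\pmod{16}$. If $i$ is odd, then $j=i+1$ if and only if $e(i,t)=1$ and $j\equiv i+1\pmod{12}$. If $i$ is even, use $e(j,t')$ instead.

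For $\Theta$, apply what we have proved to $(i,j)$, then to $(2i-1,j)$ and $(2i,j)$ in the order dictated by $\tau$, and then to $(i,2j-1)$ and $(i,2j)$ in the order dictated by $\sigma$. This recovers all components of the four values. It also tells whether $j\in\{2i-1,2i\}$.
\end{proof}

By the B\"uchi--Bruy\`ere theorem \cite{BHMV}, every set of positive integers that is first-order definable in $(\mathbb N,+,\lambda)$ is recognized by a finite automaton reading binary expansions, most significant digit first. This applies to the level sets of the functions $i\mapsto\Theta(i,i\pm\hf)$. Fix a deterministic automaton whose state $s_i$ after reading $i$ determines $\Theta(i,i\pm\hf)$ and whether $i=1$. In particular, $s_i$ determines the parity of $i$. Since $\lfloor (n+1)/2\rfloor=\lceil n/2\rceil$, the state $s_{n+1}$ is a function of $s_n$ and $s_{\lceil n/2\rceil}$.

\subsection{Queue automata}
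A \emph{queue automaton} $M$ has a finite control and a queue, which initially contains one symbol. At each step it removes the first symbol, changes its state, and appends at most two symbols. It \emph{halts} if it enters a distinguished state, different from the initial one. Such automata simulate Turing machines, by keeping the tape in the queue and updating it in each pass; see \cite{Man}. So it suffices to prove Theorem~\ref{t:undecidable} for queue automata.

\begin{lemma}\label{l:queue}
From $M$ one can compute a finite set $A$, a subset $A_h\subset A$, a letter $a_1\in A\setminus A_h$, and a map $F\colon A\times A\to A$ such that the sequence defined by $a_{n+1}=F(a_n,a_{\lceil n/2\rceil})$ meets $A_h$ if and only if $M$ halts.
\end{lemma}
\begin{proof}
Add a blank symbol and pad each appended word to length two. On reading a blank, let $M$ keep its state and append two blanks. The letter $a_n$ consists of the parity of $n$, the $n$th symbol ever placed in the queue, and the state after $\lfloor (n-1)/2\rfloor$ steps. Step $j$ reads symbol $j$ and writes symbols $2j$ and $2j+1$. So $a_{2j}$ is a function of $a_{2j-1}$ and $a_j$, and $a_{2j+1}$ is a function of $a_{2j}$ and $a_j$. Let $A_h$ consist of the letters containing the halting state.
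\end{proof}

\subsection{Boxes}
We describe the relators in the dual picture. We draw plane graphs with labelled \emph{segments} and read a relator around each \emph{node}.

Let $\mathbf a=a_1\cdots a_n$, with $n\ge1$, be an \emph{arbitrary} word over $A$ that begins with the letter $a_1$ of Lemma~\ref{l:queue}. Put $a_{n+1}=F(a_n,a_{\lceil n/2\rceil})$ and $u_i=(s_i,a_i)$ for $1\leq i\leq n+1$, and let $u_0$ be a new symbol. Thus $u_{n+1}$ is a function of $u_n$ and $u_{\lceil n/2\rceil}$. Call $\mathbf a$ \emph{final} if $a_n\in A_h$. Let $\varphi(t)$ be the distance from $t$ to $(2n+1)\mathbb Z$.

The nodes of the \emph{box} $B(\mathbf a)$ are the integer points $(x,y)$ with
\[
0\le y-x\le 2n\qquad\text{and}\qquad 0\le x+y\le 2n+1.
\]
It has the following segments; see Figure~\ref{f:box}.
\begin{itemize}
\item The \emph{grid segments} are all vertical and horizontal unit segments between nodes. Their types are $\tV$ and $\tH$.
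\item The \emph{diagonals}, of type $\tD$, join consecutive nodes on the bottom side $x+y=0$.
\item The \emph{rails} leave each node of the right side $y=x$ (type $\tR$) and of the left side $y=x+2n$ (type $\tL$) in the direction $(1,1)$. The two \emph{last} rails, which leave $(n,n)$ and $(0,2n)$, exit the box at their midpoints.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\foreach \x/\a/\b in {-2/2/4,-1/1/5,0/0/6,1/1/6,2/2/5,3/3/4} \draw (\x,\a)--(\x,\b);
\foreach \y/\a/\b in {1/-1/1,2/-2/2,4/-2/3,5/-1/2,6/0/1} \draw (\a,\y)--(\b,\y);
\draw[very thick,red] (-3,3)--(3,3);
\draw[very thick,blue] (0,0)--(3.5,3.5) (-3,3)--(.5,6.5);
\draw[very thick,dashed] (0,0)--(-3,3);
\draw[dotted] (.5,6.5)--(3.5,3.5);
\node[below] at (0,0) {$(0,0)$};
\node[left] at (-3,3) {$(-n,n)$};
\node[below right] at (3,3) {$(n,n)$};
\node[above left] at (0,6) {$(0,2n)$};
\end{tikzpicture}
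\caption{A box with $n=3$. The rails are blue, the diagonals are dashed, and the courier is red.}\label{f:box}
\end{figure}

The \emph{label} of a segment consists of the following data.
\begin{itemize}
\item[(L1)] Every segment records its type, $n$ modulo $3$, and its midpoint modulo $3\mathbb Z^2$. It also has a \emph{flag}, which is raised exactly when $\mathbf a$ is final and the midpoint satisfies $y>n$.
\item[(L2)] A grid segment on the line $x=c$ or $y=c$, whose midpoint has other coordinate $t$, records $u_{\varphi(c)}$ and, if $c\ne0$, the value $\Theta(\varphi(c),\varphi(t))$. It also has a \emph{sign}. For type $\tV$ this is the sign of $c$, in $\{-,0,+\}$. For type $\tH$ it is $+$ if $c\le n$ and $-$ if $c>n$.
\item[(L3)] The line $y=n$ is the \emph{courier}. Its segments are tagged as such and have a \emph{register}. The register is empty to the left of $x=-\lceil n/2\rceil$ and contains $u_{n+1}$ to the right.
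\item[(L4)] Last rails are tagged as such. The last right rail records $u_{n+1}$. The left rail leaving $(-k,2n-k)$ records $u_k$.
\end{itemize}
For $c\neq 0$, the sign tells whether $\varphi$ increases or decreases at $c$. The first segment of the courier has an empty register unless $n=1$.

If $\mathbf a$ is not final, then we glue $B(\mathbf a a_{n+1})$, turned over, on top of $B(\mathbf a)$. For $1\le i\le n$, the top node $(i,2n+1-i)$ of the old box is identified with the bottom node $(-i,i)$ of the new one. The last left rail of the old box ends at the node $(0,0)$ of the new box, and the last right rail ends at its node $(-n-1,n+1)$.

If $\mathbf a$ is final, then we glue to $B(\mathbf a)$ its mirror image in the top side. The mirror image carries primed copies of the labels. The last rails are common to both halves, so we put $x'=x$ for the labels $x$ of flagged last rails. All other primed labels are new.

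Below $B(a_1)$ we place one more node, the \emph{tip}. It is joined to $(0,0)$ by a left rail and to $(-1,1)$ by a right rail. These are labelled as unflagged last rails with $n=0$, so they record $u_0$ and $u_1$, respectively.

Finally, each node incident to rails is completed to degree six by rays pointing outwards, called \emph{stubs} (type $\tO$). The types around the nodes are as follows.
\begin{center}
\begin{tabular}{ll}
\emph{inner} node, in the interior of a box & $\tV\,\tH\,\tV\,\tH$\\
\emph{right} node $(i,i)$, $1\le i\le n$ & $\tR\,\tH\,\tV\,\tR\,\tO\,\tO$\\
\emph{left} node $(-k,2n-k)$, $0\le k<n$ & $\tL\,\tV\,\tH\,\tL\,\tO\,\tO$\\
\emph{seam} node, common to two consecutive boxes & $\tD\,\tV\,\tH\,\tD\,\tH\,\tV$\\
\emph{joint} $(0,0)$ & $\tL\,\tD\,\tV\,\tR\,\tO\,\tO$\\
\emph{joint} $(-n,n)$ & $\tR\,\tD\,\tH\,\tL\,\tO\,\tO$\\
\emph{turning} node, on the top of a final box & $\tV\,\tH\,\tH'\,\tV'$\\
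\emph{tip} & $\tL\,\tR\,\tO\,\tO\,\tO\,\tO$
\end{tabular}
\end{center}

Let $\cR_M$ consist of the cyclic words read at the tip, at the joints of $B(a_1)$, and, for all $\mathbf a$, at the inner, right, and left nodes of $B(\mathbf a)$ and at the nodes of the gluing along its top. We also include the primed copies of all these words. Each of these finitely many words receives its own new letters on its stubs. By (L1), the letters of each word are distinct, so it is a relator. Let $S_M$ be the set of all letters, $W_M$ the resulting group, and $G_M$ its Cayley graph.

The set $\cR_M$ is computable from $M$. Indeed, the relator at a node depends on $\mathbf a$ only through the letters with indices $1$, $\varphi(x)$, $\varphi(y)$, $\lceil n/2\rceil$, and $n$. Classify the nodes by their kind, by the part of their labels that does not involve $\mathbf a$, by which of their segments lie above the courier, and by the equalities among these indices. There are finitely many classes, they do not depend on $M$, and nodes in the same class give the same relators as $\mathbf a$ varies. So it suffices to consider $n\le n_0$, for an absolute constant $n_0$.

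\begin{proposition}\label{p:det}
The set $\cR_M$ is deterministic.
\end{proposition}
\begin{proof}
A corner containing a stub belongs to only one relator, and a corner formed by two rails occurs only at a tip. By symmetry, it remains to consider corners without stubs that contain an unprimed grid segment or an unprimed diagonal.

\emph{The corner determines the kind of the node.} Consider first a corner of type $\tV\tH$ at $(x,y)$, and put $i=\varphi(x)$ and $j=\varphi(y)$. The midpoints modulo $3$ tell on which side of the node each segment lies. If $x\neq0$, then together with the signs this gives the parameters $\sigma,\tau$ of Lemma~\ref{l:tiles}. The node is on the boundary of the box exactly in the following cases.
\begin{equation}\label{e:table}
\begin{array}{l|c|c|l}
\text{side}&\text{signs of }\tV,\tH&\text{condition}&\text{positions of }\tV,\tH\\\hline
\text{right}&+,\ +&j=i&\text{above, left}\\
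\text{top}&+,\ -&j=i&\text{below, left}\\
\text{bottom}&-,\ +&j=i&\text{above, right}\\
\text{left}&-\text{ or }0,\ -&j=i+1&\text{below, right}
\end{array}
\end{equation}
These conditions can be tested by Lemma~\ref{l:tiles}, or by $u_j$ when $i=0$. On the top side, the flag distinguishes turning nodes from seam nodes.

A corner of type $\tV\tV'$ or $\tH\tH'$ is at a turning node. Corners of types $\tL\tD$ and $\tR\tD$ are at the joints $(0,0)$ and $(-n,n)$, respectively. A corner of type $\tD\tV$ or $\tR\tV$ is at a joint exactly when its vertical segment has sign $0$. A corner of type $\tD\tH$ or $\tL\tH$ is at a joint exactly when its horizontal segment is on the courier. All other corners are at seam, right, or left nodes, according to whether they contain $\tD$, $\tR$, or $\tL$.

\emph{The corner determines all labels.} At a seam node, comparing $n$ modulo $3$ or using \eqref{e:table} tells which of the two boxes contains each segment of the corner. So the residues in (L1) and the signs are determined at nodes of all kinds. We check the remaining data.

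At an inner node, the letters $u$ and the courier tag are constant along lines. The values of $\Theta$ are given by Lemma~\ref{l:tiles} if $x\neq0$, and they do not change if $x=0$. Off the courier, the four flags are equal. On the courier, only the upper flag can be raised, and $u_n$ tells whether it is. The register changes only at $x=-\lceil n/2\rceil$, which is detected by the sign and Lemma~\ref{l:tiles}. There it is empty on the left, and on the right it is a function of the two letters $u$ of the corner.

At a seam or turning node, all grid segments record the same $u_i$. Their values of $\Theta$ are $\Theta(i,i\pm\hf)$, which are determined by $u_i$. None of them is on a courier. The flags are all raised at a turning node, and none is raised at a seam node.

At the right node $(i,i)$, the labels are determined by $u_i$, by whether $i=n$, and by $u_{n+1}$ if $i=n$. Each of the three corners contains $u_i$. Each also contains the horizontal segment or the outgoing rail, and either of these provides the remaining information.

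At the left node $(-k,2n-k)$, the four flags are equal. The four segments record $u_{k+1},u_k,u_{k+1},u_k$ in this order, so each corner contains both letters. For $k\geq 1$, these determine $\Theta(k,k+\hf)$ and $\Theta(k+1,k+\hf)$. By Lemma~\ref{l:tiles}, they therefore determine the required values $\Theta(k,k+\frac32)$ and $\Theta(k+1,k-\hf)$. For $k=0$, only $\Theta(1,\hf)$ is required.

The labels at the joint $(0,0)$ depend only on $n$ modulo $3$. Those at the joint $(-n,n)$ depend in addition on $u_n$, which appears in each of its three corners.
\end{proof}

\subsection{The seeds}
We use the words rail, diagonal, and stub also for the corresponding letters, and call the labels of grid segments \emph{grid letters}.

No triangle of the link contains a stub. Indeed, a stub has only two neighbors, one of them is a stub of the same relator, and these two are not adjacent. No triangle consists of three grid letters, since the adjacencies among the types $\tV,\tH,\tH',\tV'$ form a $4$-cycle. Also, two diagonals are never adjacent.

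The \emph{principal seed} is $(d;v,h)$, where $d$ is the diagonal of $B(a_1)$, and $v$ and $h$ are the grid segments at its ends $(0,0)$ and $(-1,1)$.

\begin{lemma}\label{l:other}
No seed of $\cR_M$ closes, except possibly the principal seed and its primed copy.
\end{lemma}
\begin{proof}
We start with the following observation.

\begin{claim}\label{c:inner}
If a triangle of the link contains letters $v$ and $h$ of types $\tV$ and $\tH$, then the corner $\{v,h\}$ belongs to an inner node.
\end{claim}

The third letter is a rail or a diagonal, and it determines the midpoints of $v$ and $h$ modulo $3$. In the case of a diagonal, $v$ and $h$ record the same residue of $n$, so they lie on the same side of it. There are four possibilities at the node of the corner $\{v,h\}$.
\begin{itemize}
\item Next to a right rail, $v$ is below, $h$ is to the right, and $h$ has sign $+$.
\item Next to a left rail, $v$ is above, $h$ is to the left, and $v$ has sign $-$ or $0$.
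\item Next to a diagonal, in the new box, $v$ is below, $h$ is to the left, and $v$ has sign $-$ or $0$.
\item Next to a diagonal, in the old box, $v$ is above, $h$ is to the right, and $v$ has sign $+$.
\end{itemize}
None of these occurs in \eqref{e:table}, which proves the claim.

Call a letter $s$ \emph{blocked} in a triangle $\{b,s,t\}$ if $\nu(b,s)$ and $\nu(t,s)$ do not form a corner. These two letters are distinct by \eqref{e:inj}. If $s$ is blocked and the relator of $\{b,s\}$ is a hexagon, then the seed $(b;s,t)$ does not close, since its first step creates the dead factor $\ol{\nu(b,s)}\,\nu(t,s)$.

A rail is always blocked, since it is followed by stubs of two different relators. An unprimed grid letter is blocked whenever both following letters are unprimed grid letters, since these then have the same type. All relators containing a rail or a diagonal are hexagons. So we may assume that neither $s$ nor $t$ is a rail in our seed $(b;s,t)$. Up to priming and exchanging $s$ and $t$, three cases remain.

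\emph{Case 1: $b$ is a rail.} Suppose first that $s,t$ are unprimed grid letters. Choose $s$ to be of type $\tH$ if $b$ is a right rail, and of type $\tV$ otherwise. Then $\{b,s\}$ is at a right or left node, and $s$ is blocked by Claim~\ref{c:inner}.

Otherwise, $s$ is an unprimed grid letter and $t$ is a primed grid letter or a diagonal. Then $b$ is a last rail, so $\{b,s\}$ is again at a right or left node. If $t$ is primed, then $\{s,t\}$ is at a turning node. If $t$ is a diagonal, then the residues of $n$ show that $s$ lies in the old box, so $\{s,t\}$ is at a seam node. In both situations $s$ is blocked.

\emph{Case 2: $b$ is a diagonal and $s,t$ are grid letters.} If $\{b,s\}$ is at a seam node, then $s$ is blocked by Claim~\ref{c:inner}, and similarly for $t$. Otherwise both corners are at joints. Then one of $s,t$ is vertical of sign $0$, and the other is the first segment of a courier. As they form a corner, the register of this segment is not empty. This forces $n=1$, so the seed is the principal one.

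\emph{Case 3: $s$ is a diagonal and $b,t$ are grid letters.} By Claim~\ref{c:inner}, the word of the seed is $\bar x\,\bar s\,t$, where $x=\nu(b,s)$. One step creates the factor $\bar x\,y\,\nu(s,y)$, where $y=\nu(t,s)\neq x$. If $\bar x\,y$ is not dead, then $\{s,x,y\}$ is a triangle, and a second step creates the factor $\ol{\nu(x,y)}\,\nu(s,y)$. So it suffices to show that $y$ is blocked in this triangle. If $\{s,t\}$ is at a joint, then $y$ is a rail. Otherwise $\{s,y\}$ is at a seam node, and $y$ is blocked by Case~1 if $x$ is a rail and by Case~2 if $x$ is a grid letter.
\end{proof}

From now on, $a_1,a_2,\dots$ is the sequence of Lemma~\ref{l:queue}, and $B_n=B(a_1\cdots a_n)$.

\begin{proposition}\label{p:run}
If $M$ does not halt, then $G_M$ is mediangle and its convex cycles are the cycles labelled by relators.
\end{proposition}
\begin{proof}
By Theorem~\ref{t:criterion}, Proposition~\ref{p:det}, and Lemma~\ref{l:other}, it suffices to find an infinite sequence of reversing steps for the principal seed. For $0\le c\le 2n$, let $w(n,c)$ list the segments of $B_n$ that meet the line $x+y=c+\hf$, from the right side to the left side, with bars on the types $\tR$ and $\tV$. The word of the principal seed is $w(1,0)$.

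The inner, right, and left nodes give reversing steps of types
\[
\bar\tV\tH\to\tH\bar\tV,\qquad \bar\tR\tH\to\tO\tO\,\bar\tR\bar\tV,\qquad \bar\tV\tL\to\tH\tL\,\bar\tO\bar\tO.
\]
The stubs accumulate at the two ends of the word, and we ignore them. Applying these steps at the nodes with $x+y=c+1$ turns $w(n,c)$ into $w(n,c+1)$, for $c<2n$.

The word $w(n,2n)$ has type $\bar\tR(\bar\tV\tH)^n\tL$. Since $B_n$ is not final, the seam nodes and joints on its top give steps of types
\[
\bar\tV\tH\to\tD\tV\bar\tH\bar\tD,\qquad \bar\tR\tD\to\tO\tO\,\bar\tL\bar\tH,\qquad \bar\tD\tL\to\tV\tR\,\bar\tO\bar\tO.
\]
Each diagonal $d$ between two seam nodes appears in a factor $\bar d\,d$ and cancels. The result is $\ol{w(n+1,0)}$. As reversing commutes with $w\mapsto\ol w$, the process continues forever.
\end{proof}

\subsection{Nonpositive curvature}
Let $K_M$ be the complex with two vertices, one edge between them for each letter of $S_M$, and two cells for each relator, obtained by reading it from either vertex. The link of each vertex is the link of $\cR_M$. The universal cover $X_M$ of $K_M$ is the graph $G_M$ with a cell attached along each cycle labelled by a relator.

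Give all edges length $1$, and make the quadrilateral cells Euclidean squares. The cells of the two tips are $2\times1$ rectangles with a straight angle between the two rails. Every other hexagon has two opposite angles $\pi/2$ and four angles $3\pi/4$. At a joint, we place a right angle between the diagonal and the adjacent rail. At the other nodes, we place one between two grid letters. Thus every corner between a grid letter and a rail or a diagonal has angle $3\pi/4$.

\begin{lemma}\label{l:cat0}
For every $M$, the complex $X_M$ is CAT(0), and the boundaries of its cells are convex cycles of the graph $G_M$.
\end{lemma}
\begin{proof}
The link is a simple graph by Proposition~\ref{p:det}, and its edges have length at least $\pi/2$. A triangle containing a grid letter has two edges of length $3\pi/4$. Any other triangle contains two rails, and hence an edge of length $\pi$. So all cycles of the link have length at least $2\pi$, and $X_M$ is CAT(0) by the link condition \cite[Chapter II.5]{BrHa}. Its cells are locally convex, hence convex and isometrically embedded.

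Suppose that the boundary of a cell $C$ is not convex in $G_M$. Then some geodesic of $G_M$ of length at most $3$ joins two distinct vertices $v,w$ of $C$ and has no edge in $C$. An edge leaving $C$ at $v$ makes an angle of at least $\pi/2$ with every direction into $C$. So the nearest-point projection onto $C$ maps the first edge of the geodesic to $v$, and similarly the last edge to $w$. Hence the geodesic has length $3$, the vertices $v,w$ are opposite in a hexagon, and their Euclidean distance is at most $1$.

This leaves only the two straight angles of a tip. There, the first and last edges make an angle $\pi$ with the segment $vw$. Their other ends are then at distance $3$ in $X_M$, although they are joined by an edge, a contradiction.
\end{proof}

\section{Recognition and parallel walls}

\subsection{Proof of Theorem~\ref{t:undecidable}}
The complex $K_M$ is computable from $M$, and it is nonpositively curved by Lemma~\ref{l:cat0}. If $M$ does not halt, then $G_M$ is mediangle by Proposition~\ref{p:run}. Suppose now that $M$ halts and, by way of contradiction, that $G_M$ is mediangle.

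Let $n$ be the least index with $a_n\in A_h$. Glue together the tip, the boxes $B_1,\dots,B_n$, and the mirror image of their union. The word around each node of this plane graph is a relator. So its regions can be mapped to $W_M$ in such a way that crossing a segment multiplies by its label. Segments then correspond to edges of $X_M$, and nodes to cells. Let $C$ and $C'$ be the cells of the two tips.

By Lemma~\ref{l:cat0}, opposite edges of a cell belong to the same hyperplane. Two chains of rails run from one tip to the other, and consecutive rails are opposite in a hexagon. Thus the two hyperplanes through the rails of $C$ also cross $C'$. By Lemma~\ref{l:pencil}, so does the third hyperplane $J$ of $C$.

The two edges of $J$ in $C$ are labelled by stubs $o$ and $o^*$. Let $E\subseteq J$ be their class under the equivalence relation generated by being opposite in a cell. Since $o$ and $o^*$ occur in no other relator, all edges of $E$ are labelled $o$ or $o^*$. In particular, $E$ contains no edge of $C'$.

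On the other hand, $E$ contains an even number of edges of each cell. As $X_M$ is simply connected, $E$ is an edge cut of $G_M$. Both halfspaces of $J$ are connected, so $E=J$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:walls}}
Let $M$ be any machine that does not halt, and put $(W,S)=(W_M,S_M)$ and $G=G_M$. By Proposition~\ref{p:run}, $G$ is mediangle and its convex cycles are the boundaries of cells. By Theorem~\ref{t:cgk}, $(W,S)$ is an even meet involution system.

Let $J$ be a hyperplane containing an edge labelled by a rail. Its edges are labelled by rails and by stubs of tips, so it crosses only hexagons. Each such hexagon is crossed by two further hyperplanes, which are transverse to each other and which we call \emph{twins}. By Lemma~\ref{l:pencil}, a hyperplane has at most one twin with respect to $J$. Joining two edges of $J$ by a chain of hexagons, we obtain:

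\begin{claim}\label{c:twins}
The set of hyperplanes separating two edges of $J$ is a union of pairs of twins.
\end{claim}

In the box $B_n$, let $r_n$ and $r_n^*$ be the first and the last right rail. Let $h_j$ be the segment of the line $y=j$ between $x=0$ and $x=1$, and let $v_j$ be the segment of the line $x=j$ between $y=n$ and $y=n+1$. Put
\[
p_n=r_nh_1\cdots h_n\qquad\text{and}\qquad q_n=v_1\cdots v_n.
\]
The word $p_nq_nr_n^*$ describes a walk through the regions of $B_n$. Consider the path with this label starting at the identity. Its first and last edges lie in the same hyperplane $J_n$. Let $H_j$ and $V_j$ be the hyperplanes of its edges $h_j$ and $v_j$. They are twins, because they meet $J_n$ at the node $(j,j)$.

The letters $h_j$ and $h_{j+1}$ are distinct and do not form a corner. By the Cycle Condition, no vertex is separated by both $H_j$ and $H_{j+1}$ from the common end of these two edges. Thus $H_1,\dots,H_n$ bound strictly nested halfspaces, and no two of them are transverse. It follows that their twins $V_1,\dots,V_n$ are $n$ further distinct hyperplanes. Therefore $p_nq_n$ is reduced, while $p_nq_nr_n^*$ is not.

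\emph{Proof of (i).} The vertex $p_n$ lies on a geodesic between two endpoints of edges of $J_n$, so no other hyperplane separates it from $J_n$. Suppose that an edge $f$ of $J_n$ is at distance $\rho$ from $p_n$. Then at least $n-\rho$ of the hyperplanes $H_j$ separate $f$ from the first edge of the path. By Claim~\ref{c:twins}, so do their twins. These twins do not separate the first edge from $p_n$, so they separate $p_n$ from $f$. Hence $n-\rho\le\rho$, that is, $\rho\ge n/2$.

Thus the hyperplanes $p_n^{-1}J_n$ are arbitrarily far from the identity and are not separated from it by any other hyperplane. Each of them gives an edge of the dual cube complex at the identity.

\emph{Proof of (ii).} Let $m>n$, and suppose that $p_m$ and $p_n$ have the same cone type. Then $p_mq_n$ is reduced and $p_mq_nr_n^*$ is not. So the hyperplane of the last edge contains an earlier edge. It contains no edge labelled by a grid letter, so it is $J_m$. By Claim~\ref{c:twins}, the hyperplanes of the $m+n$ intermediate edges split into pairs of twins. No two of the first $m$ are transverse, whence $m\le n$, a contradiction.

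So there are infinitely many cone types, and the language of reduced words is not regular. The falsification by fellow traveller property implies that this language is regular \cite[Proposition 4.1]{NS}, so it fails as well.

\emph{Proof of (iii).} We repeat an argument of Hohlweg, Nadeau, and Williams \cite{HNW}. Suppose that $B$ is a finite Garside shadow, and let $\pi(w)$ be the largest element of $B$ below $w$. For $s\in S$, the element $sw$ is shorter than $w$ if and only if $s\le\pi(w)$. If $sw$ is longer, then $\pi(sw)=sb$ for a suffix $b\in B$ with $b\le w$. Hence $\pi(sw)\le s\pi(w)\le sw$, and so $\pi(sw)=\pi(s\pi(w))$. Therefore an automaton with state set $B$, reading from right to left, recognizes the reduced words. This contradicts (ii). \qed

\section{Final remarks}

We have shown that mediangle graphs admit no effective local-to-global characterization, and that a geometric group action does not force them to satisfy the Parallel Wall Theorem. Theorem~\ref{t:walls} rules out extending the proofs of biautomaticity in \cite{OP,DS} to all even meet involution systems. However, it concerns one generating set, and it does not show that any group fails to be biautomatic. We leave this question open.

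\begin{question}{\sf (Biautomaticity)}
Is every group acting geometrically on a mediangle graph biautomatic?
\end{question}

The dual cube complex of a finitely generated Coxeter group is locally finite and finite-dimensional \cite{NR}. We have seen that the first property does not extend to mediangle graphs, and we do not know whether the second one does.

\begin{question}{\sf (Dimension of the cubulation)}
Can a mediangle graph with a geometric group action contain arbitrarily large families of pairwise transverse hyperplanes?
\end{question}

\end{document}
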